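\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pw}{P_{\omega^\perp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the stability of ordered equilibria\\
for self-organized alignment dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Degond, Frouvelle and Liu on the
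exponential stability of von Mises--Fisher equilibria in kinetic models of
alignment. We obtain the same explicit rate, with a constant independent of
the initial condition. The proof consists of one differential inequality for
a quadratic energy, followed by the usual energy estimate for the heat
equation. It needs no entropy, no Sobolev embedding and no commutator
estimate. It applies in $H^s$ for all $s\ge0$, instead of $s>\frac{n-1}2$,
and the initial perturbation only has to be small in $L^2$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper gives an elementary proof of the nonlinear stability of the ordered
phase in spatially homogeneous kinetic models of alignment. In these models,
particles carry a direction in the unit sphere $\Sp$ of $\R^n$, turn towards
their mean direction, and are subject to noise. The ordered equilibria of mass
$\rho$ come in families $\{\rho M_{\kappa\Omega},\ \Omega\in\Sp\}$ of von
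Mises--Fisher distributions. The main theorem of Degond, Frouvelle and
Liu~\cite[Theorem~2]{DFL} gives a monotonicity condition at $\kappa$ under
which a solution starting near $\rho M_{\kappa\Omega}$ satisfies, for some
$\Omega_\infty\in\Sp$,
\begin{equation}
\label{eq-intro}
\|f(t)-\rho M_{\kappa\Omega_\infty}\|_{H^s}
\le C\,\|f_0-\rho M_{\kappa\Omega}\|_{H^s}\,e^{-\lambda t}.
\end{equation}
Here $s>\frac{n-1}2$, the rate $\lambda$ is explicit, and $C$ does not depend
on $f_0$. Their proof has two technical parts, and we show that both can be
removed.
\begin{itemize}
\item[(i)] The decay in $L^2$ is obtained in~\cite{DFL} by expanding the free
energy and its dissipation. The logarithm leaves a cubic remainder which the
$L^2$ norm does not control. Handling it takes uniform-in-time Sobolev
bounds, the embedding $H^s\subset L^\infty$, and a preliminary orbital
stability result. We differentiate a quadratic energy instead. The equation
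is nonlinear only through the first moment of $f$, so each cubic term now
contains a factor which is constant on the sphere, and the estimate closes by
the Cauchy--Schwarz inequality.
\item[(ii)] The passage to $H^s$ uses in~\cite{DFL} the fractional powers of a
weighted Laplacian. Their domains are identified by real interpolation, and a
commutator estimate is derived from a resolvent formula. We use the ordinary
Laplacian. It damps the high modes as fast as we wish, and the low modes are
already controlled by the $L^2$ estimate.
\end{itemize}
The shorter argument proves slightly more. Estimate~\eqref{eq-intro} holds for
all $s\ge0$, on an $L^2$ neighborhood of the equilibria which does not depend
on $s$.

The models under study originate in the particle system of Vicsek et
al.~\cite{Vicsek} and in its kinetic description by Degond and
Motsch~\cite{DM}. For constant noise and linear alignment intensity,
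exponential convergence was proved by Frouvelle and Liu~\cite{FL} with the
free energy. For $n=2$ (the Kuramoto model), it was proved by Giacomin,
Pakdaman and Pellegrin~\cite{GPP} from the spectral gap found in~\cite{BGP}.
General theorems on manifolds of equilibria~\cite{Henry,PSZ} turn such
spectral information into nonlinear stability; we do not use them. For the
alignment of rigid bodies, Frouvelle~\cite{F} proved exponential stability in
relative entropy by comparing the solution with a Gibbs state which is not an
equilibrium.

Several of our ingredients come from earlier work. The expansion around the
moving equilibrium $\rho M_{\kappa\Omega_f}$, where $\Omega_f$ is the mean
direction, and the control of $\dot\Omega_f$ are taken from~\cite{FL,DFL}. Our
energy is, up to a factor, the quadratic part of the free energy, and its
coercivity is implicit in~\cite{DFL}. Using such a quadratic form directly as
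a norm is an idea of Campos and Dolbeault~\cite{CD} for the Keller--Segel
model, which Li~\cite{Li} applied to a noisy Cucker--Smale model. For the
ordered phase of the latter, Surin~\cite{Surin} obtained exponential
convergence in a weighted $L^2$ norm, by an analysis of the free energy and a
projection of the mean velocity on the sphere of its equilibrium values. These
last two works are the closest in spirit to point~(i). They concern another
equation and do not contain~\eqref{eq-intro}. The argument of point~(ii) is
classical for parabolic equations. Our contribution is to show that these two
energy estimates alone give the whole theorem.

We proceed as follows. Section~\ref{sec-model} presents the model and its
ordered equilibria. Section~\ref{sec-stability} contains the theorem and its
proof, and Section~\ref{sec-conclusion} concludes. For completeness, the
standard construction of the solution is recalled in
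Appendix~\ref{sec-appendix}.

\section{Kinetic model and ordered equilibria}
\label{sec-model}

We introduce the equation in Section~\ref{subsec-model}. In
Section~\ref{subsec-equilibria}, we describe the equilibria and write the
equation near one of them as a perturbed heat equation.

\subsection{The space-homogeneous equation}
\label{subsec-model}

Let $n\ge2$. The sphere $\Sp$ carries its uniform probability measure, and
$\nabla$, $\nabla\cdot$, $\Delta$ are its gradient, divergence and Laplacian.
For $A\in\R^n$ we have $\nabla(\omega\cdot A)=\Pw A$, where $\Pw$ is the
orthogonal projection on $\omega^\perp$. The mass of $f$ is
$\int_\Sp f\,\dd\omega$, and we set
\[
J_f=\int_\Sp\omega f\,\dd\omega,\qquad
\Omega_f=\frac{J_f}{|J_f|}\quad\text{if }J_f\ne0 .
\]
Note that $|J_f|\le\|f\|_{L^2}$. Given an alignment intensity $\nu$ and a noise
intensity $\tau>0$, the equation is
\begin{equation}
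\label{eq-main}
\partial_tf=Q(f),\qquad
Q(f)=\tau(|J_f|)\,\Delta f-\nu(|J_f|)\,\nabla\cdot(\Pw\Omega_f\,f).
\end{equation}
The following assumptions are implied by those of~\cite{DFL}.

\begin{hypothesis}
\label{hyp}
The functions $x\mapsto\nu(x)/x$ and $\tau$ are Lipschitz on bounded subsets
of $[0,\infty)$. The function $k=\nu/\tau$ is increasing and differentiable,
and $k'$ is Lipschitz on bounded sets. The inverse of $k$ is denoted by $j$.
\end{hypothesis}

The map $K(J)=k(|J|)J/|J|$, with $K(0)=0$, is then Lipschitz on bounded subsets
of $\R^n$, and
\begin{equation}
\label{eq-Q}
Q(f)=\tau(|J_f|)\,\nabla\cdot\big(\nabla f-\Pw K(J_f)\,f\big).
\end{equation}

We use the norms $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2}$. On functions of
zero mean, they are equivalent to those of~\cite{DFL}. On a compact manifold,
a first order differential operator with smooth coefficients is bounded from
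$H^s$ to $H^{s-1}$ (see~\cite[Chapter~4]{Taylor}). In particular,
\begin{equation}
\label{eq-first-order}
\|\nabla\cdot(\Pw A\,u)\|_{H^{s-1}}\le C_s\,|A|\,\|u\|_{H^s}
\qquad\text{for all }A\in\R^n .
\end{equation}

A solution on $[0,T)$ is a function $f\in C([0,T),L^2)$ which
satisfies~\eqref{eq-main} in the sense of distributions. We only need the
local theory, given in Appendix~\ref{sec-appendix}. For $f_0\in H^s$ with
$s\ge0$, there is a unique maximal solution. It belongs to
$C([0,T),H^s)\cap C^1((0,T),C^\infty)$, its mass is constant, and $T=\infty$
if $J_f$ is bounded on $[0,T)$.

\subsection{Ordered equilibria}
\label{subsec-equilibria}

\begin{definition}
For $\kappa>0$ and $\Omega\in\Sp$, the von Mises--Fisher distribution and its
order parameter are
\[
M_{\kappa\Omega}(\omega)
=\frac{e^{\kappa\,\omega\cdot\Omega}}{\int_\Sp e^{\kappa\,v\cdot\Omega}\,\dd v},
\qquad
c(\kappa)=\int_\Sp(\omega\cdot\Omega)\,M_{\kappa\Omega}\,\dd\omega>0 .
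\]
We write $\av{\varphi}=\int_\Sp\varphi\,M_{\kappa\Omega}\,\dd\omega$, and we
call $\Lambda_\kappa$ the largest constant such that
\begin{equation}
\label{eq-poincare}
\av{|\nabla\varphi|^2}\ge\Lambda_\kappa\av{\varphi^2}
\qquad\text{for all }\varphi\in H^1\text{ with }\av{\varphi}=0 .
\end{equation}
\end{definition}

The normalizing integral, $c$ and $\Lambda_\kappa$ do not depend on $\Omega$.
Since $e^{-2\kappa}\le M_{\kappa\Omega}\le e^{2\kappa}$, the usual Poincar\'e
inequality gives $\Lambda_\kappa>0$. By symmetry, and by differentiation with
respect to $\kappa$, we have
\begin{equation}
\label{eq-moments}
\av{\omega}=c(\kappa)\,\Omega,\qquad
c'(\kappa)=\av{(\omega\cdot\Omega-c(\kappa))^2}>0 .
\end{equation}
As $M_{\kappa\Omega}(\omega)$ is smooth in $(\Omega,\omega)$, we also have
\begin{equation}
\label{eq-lipschitz}
\|M_{\kappa\Omega}-M_{\kappa\Omega'}\|_{H^s}\le C_s\,|\Omega-\Omega'| .
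\end{equation}

From now on, $\kappa>0$ is fixed in the range of $k$. We write $j,j',c,c'$ for
the values of these functions at $\kappa$, and we set $\rho=j/c$. The first
moment of $\rho M_{\kappa\Omega}$ is then $j\Omega$. Since
$K(j\Omega)=\kappa\Omega$, formula~\eqref{eq-Q} shows that
$\rho M_{\kappa\Omega}$ is an equilibrium. The letter $C$ denotes constants
depending only on $n,\kappa,\nu,\tau$, and $C_s$ may also depend on $s$.

\begin{lemma}
\label{lem-heat}
Let $s\ge0$, $\Omega\in\Sp$ and $f\in H^s$ with $|J_f|\le2j$. Setting
$u=f-\rho M_{\kappa\Omega}$, we have
\[
Q(f)=\tau(|J_f|)\,(\Delta u+B),\qquad\text{with}\quad
\|B\|_{H^{s-1}}\le C_s\|u\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Subtracting the stationary equation in~\eqref{eq-Q}, we find
\[
B=-\nabla\cdot\big(\Pw K(J_f)\,u\big)
-\nabla\cdot\big(\Pw[K(J_f)-K(j\Omega)]\,\rho M_{\kappa\Omega}\big).
\]
We apply~\eqref{eq-first-order}, with $|K(J_f)|\le C$ and
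$|K(J_f)-K(j\Omega)|\le C|J_u|\le C\|u\|_{H^s}$.
\end{proof}

\section{Stability and rate of convergence}
\label{sec-stability}

\subsection{Main result}

We introduce the two numbers
\begin{equation}
\label{eq-mu}
\beta=\rho\,k'(j)\ge0,\qquad
\mu=1-\beta c'=\frac{c}{j'}\Big(\frac jc\Big)' .
\end{equation}
The last equality follows from $k'(j)=1/j'$ and $\rho=j/c$. The stability
condition $(\frac jc)'(\kappa)>0$ of~\cite{DFL} therefore means that $\mu>0$.
(The degenerate case $k'(j)=0$, where $j'=+\infty$, is also covered, with
$\mu=1$.)

\begin{theorem}
\label{thm}
Assume Hypothesis~\ref{hyp} and $(\frac jc)'(\kappa)>0$, and let
\[
\lambda=\tau(j)\,\Lambda_\kappa\,\mu
=\frac{c\,\tau(j)}{j'}\,\Lambda_\kappa\Big(\frac jc\Big)' .
\]
There are constants $\delta>0$ and $(C_s)_{s\ge0}$ with the following property.
Let $f_0\in L^2$ have mass $\rho$ and satisfy
$\|f_0-\rho M_{\kappa\Omega}\|_{L^2}<\delta$ for some $\Omega\in\Sp$. Then the
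solution of~\eqref{eq-main} is global, and there is $\Omega_\infty\in\Sp$ such
that
\[
\|f(t)-\rho M_{\kappa\Omega_\infty}\|_{H^s}
\le C_s\,\|f_0-\rho M_{\kappa\Omega}\|_{H^s}\,e^{-\lambda t}
\]
for all $t\ge0$ and all $s\ge0$ such that $f_0\in H^s$.
\end{theorem}

Since $\|\cdot\|_{L^2}\le\|\cdot\|_{H^s}$, this statement
contains~\cite[Theorem~2]{DFL}.

The proof has three steps. We first show that an energy $E$, comparable to
$\|f-\rho M_{\kappa\Omega_f}\|_{L^2}^2$, satisfies
$\dot E\le-2\lambda E+CE^{3/2}$ and $|\dot\Omega_f|\le C\sqrt E$
(Proposition~\ref{prop-energy}). Integrating in time gives the theorem in
$L^2$ (Proposition~\ref{prop-L2}). Lemma~\ref{lem-heat} then carries the decay
over to $H^s$ (Proposition~\ref{prop-Hs}).

\subsection{Local analysis about the moving equilibrium}

Let $f$ have mass $\rho$, with $J_f\ne0$. In this subsection,
$M=M_{\kappa\Omega_f}$, and $\av{\cdot}$ is the average against $M$. We write
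\[
f=(\rho+g)M,\qquad r=|J_f|-j,\qquad z=\omega\cdot\Omega_f-c .
\]
By~\eqref{eq-moments}, we have $\av{g\,\omega}=J_f-j\Omega_f=r\,\Omega_f$, and
\begin{equation}
\label{eq-relations}
\av{g}=\av{z}=0,\qquad\av{z^2}=c',\qquad\av{gz}=r .
\end{equation}
The energy $E$ and its dissipation $D$ are defined by
\begin{equation}
\label{eq-def-E}
h=g-\beta rz,\qquad E=\av{gh}=\av{g^2}-\beta r^2,\qquad D=\av{|\nabla h|^2}.
\end{equation}
The value of $\lambda$ comes from the next lemma.

\begin{lemma}
\label{lem-coercive}
We have $\mu\av{g^2}\le E\le\av{g^2}$ and $D\ge\mu\Lambda_\kappa E$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and~\eqref{eq-relations} give
$r^2\le c'\av{g^2}$, whence the first claim. Using this inequality again,
\begin{equation}
\label{eq-CS}
\mu E^2\le\mu\av{g^2}\av{h^2}\le E\av{h^2},
\end{equation}
so that $\av{h^2}\ge\mu E$. Since $\av{h}=0$, we conclude
by~\eqref{eq-poincare}.
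\end{proof}

In particular $|r|\le C\sqrt E$. Since $M$ is bounded above and below, we also
get
\begin{equation}
\label{eq-equivalence}
C^{-1}\sqrt E\le\|f-\rho M_{\kappa\Omega_f}\|_{L^2}\le C\sqrt E .
\end{equation}

\begin{proposition}
\label{prop-energy}
There is a constant $\eta>0$ such that any solution of mass $\rho$ satisfies,
at any time $t>0$ at which $J_f\ne0$ and $E\le\eta^2$,
\[
|r|\le\frac j2,\qquad|\dot\Omega_f|\le C\sqrt E,\qquad
\dot E\le-\lambda\Big(2-\frac{\sqrt E}{\eta}\Big)E .
\]
\end{proposition}

\begin{proof}
The first bound holds for small $\eta$, because $|r|\le C\sqrt E$. The second
follows from Lemma~\ref{lem-heat}, with $s=0$ and $\Omega=\Omega_f$, and
from~\eqref{eq-equivalence}:
\[
|\dot\Omega_f|\le\frac{|\dot J_f|}{|J_f|}
\le\frac2j\,\Big|\int_\Sp\omega\,Q(f)\,\dd\omega\Big|
\le C\|Q(f)\|_{H^{-2}}\le C\sqrt E .
\]

We now differentiate $E=\int_\Sp f^2M^{-1}\dd\omega-\rho^2-\beta r^2$. We have
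$\partial_tM=\kappa\,(\omega\cdot\dot\Omega_f)M$. As
$\int_\Sp\partial_tf\,\dd\omega=0$, we also have
$\dot r=\Omega_f\cdot\dot J_f=\int_\Sp z\,\partial_tf\,\dd\omega$. Therefore
\[
\dot E=2\int_\Sp h\,\partial_tf\,\dd\omega
-\kappa\,\dot\Omega_f\cdot\av{(\rho+g)^2\omega}.
\]
The vectors $\av{\omega}$ and $\av{g\,\omega}$ are parallel to $\Omega_f$, hence
orthogonal to $\dot\Omega_f$. So only $\av{g^2\omega}$ contributes to the last
term. Next, since $\nabla M=\kappa M\nabla z$ and
$\Pw K(J_f)=k(j+r)\nabla z$, formula~\eqref{eq-Q} reads
\[
\partial_tf=\tau(j+r)\,\nabla\cdot\big(M(\nabla h-R\,\nabla z)\big),
\]
where
\[
R=\rho\,\big[k(j+r)-k(j)-k'(j)\,r\big]+\big[k(j+r)-k(j)\big]\,g .
\]
One integration by parts gives the identity
\begin{equation}
\label{eq-identity}
\dot E=-2\tau(j+r)\big(D-\av{R\,\nabla z\cdot\nabla h}\big)
-\kappa\,\dot\Omega_f\cdot\av{g^2\omega}.
\end{equation}

By Hypothesis~\ref{hyp}, we have $|\tau(j+r)-\tau(j)|\le C\sqrt E$ and
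$|R|\le C|r|\,(|r|+|g|)$. As $r$ does not depend on $\omega$, this gives
$\av{R^2}^{1/2}\le CE$. Using $|\nabla z|\le1$, the Cauchy--Schwarz inequality,
and then $E\le D/(\mu\Lambda_\kappa)$, we obtain a constant $C_*>0$ such that
\[
\dot E\le-2\tau(j)D+C\big(\sqrt E\,D+E\sqrt D+E^{3/2}\big)
\le-\tau(j)\big(2-C_*\sqrt E\big)D .
\]
We decrease $\eta$ so that $\eta\le1/C_*$. Then
$2-C_*\sqrt E\ge2-\sqrt E/\eta>0$, and the result follows from
$\tau(j)D\ge\lambda E$.
\end{proof}

\subsection{Convergence to a fixed equilibrium}

We fix $f_0$ of mass $\rho$ and $\Omega\in\Sp$, and we set
$\varepsilon=\|f_0-\rho M_{\kappa\Omega}\|_{L^2}$.

\begin{proposition}
\label{prop-L2}
There is a constant $\delta>0$ such that, if $\varepsilon<\delta$, the solution
is global and satisfies $|J_f|\le2j$. Moreover, there is $\Omega_\infty\in\Sp$
such that
\[
|\Omega-\Omega_\infty|\le C\varepsilon\qquad\text{and}\qquad
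\|f(t)-\rho M_{\kappa\Omega_\infty}\|_{L^2}\le C\varepsilon\,e^{-\lambda t}
\quad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
We have $|J_{f_0}-j\Omega|\le\varepsilon$. If $\delta\le j$, this gives
$J_{f_0}\ne0$ and
\[
j\,|\Omega_{f_0}-\Omega|\le\big|j-|J_{f_0}|\big|+|J_{f_0}-j\Omega|
\le2\varepsilon .
\]
By~\eqref{eq-lipschitz} and~\eqref{eq-equivalence}, we get
$\sqrt{E(0)}\le C\varepsilon$, which is less than $\eta$ if $\delta$ is small.

As long as $J_f\ne0$ and $E<\eta^2$, Proposition~\ref{prop-energy} gives
$\frac j2\le|J_f|\le2j$ and $\dot E\le-\lambda E$. By continuity, these two
conditions thus persist on the whole interval of existence. In particular
$J_f$ is bounded, so the solution is global, and
$\sqrt E\le\eta\,e^{-\lambda t/2}$. Inserting this bound in
Proposition~\ref{prop-energy} yields
$\dot E\le(-2\lambda+\lambda e^{-\lambda t/2})E$, and therefore
\[
E(t)\le e^2E(0)\,e^{-2\lambda t}\le C\varepsilon^2e^{-2\lambda t}.
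\]
It follows that $|\dot\Omega_f|\le C\varepsilon e^{-\lambda t}$. Hence
$\Omega_f$ has a limit $\Omega_\infty$, and
$|\Omega_{f(t)}-\Omega_\infty|\le C\varepsilon e^{-\lambda t}$. Taking $t=0$
gives the first estimate. The second follows from~\eqref{eq-equivalence}
and~\eqref{eq-lipschitz}.
\end{proof}

\begin{proposition}
\label{prop-Hs}
Let $\varepsilon<\delta$ and $f_0\in H^s$ with $s\ge0$. Then
$u=f-\rho M_{\kappa\Omega_\infty}$ satisfies
\[
\|u(t)\|_{H^s}^2\le\big(\|u(0)\|_{H^s}^2+C_s\,\varepsilon^2\big)\,e^{-2\lambda t}
\quad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $\tau_{\min}>0$ be the minimum of $\tau$ on $[0,2j]$. We take the $H^s$
inner product of $\partial_tu=Q(f)$ with $u$. By Lemma~\ref{lem-heat} and
Young's inequality, there is a constant $a_s$ such that, for $t>0$,
\begin{align*}
\frac{\dd}{\dd t}\|u\|_{H^s}^2
&\le2\tau(|J_f|)\big(-\|u\|_{H^{s+1}}^2+\|u\|_{H^s}^2
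+\|B\|_{H^{s-1}}\|u\|_{H^{s+1}}\big)\\
&\le-\tau_{\min}\|u\|_{H^{s+1}}^2+a_s\|u\|_{H^s}^2 .
\end{align*}
The function $x\mapsto(a_s+3\lambda)x^s-\tau_{\min}x^{s+1}$ is bounded above on
$[1,\infty)$. Expanding $u$ in eigenfunctions of $1-\Delta$ and using
Proposition~\ref{prop-L2}, we deduce that
\[
\frac{\dd}{\dd t}\|u\|_{H^s}^2+3\lambda\|u\|_{H^s}^2
\le C_s\|u\|_{L^2}^2\le C_s\,\varepsilon^2e^{-2\lambda t}.
\]
It remains to multiply by $e^{3\lambda t}$ and to integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By~\eqref{eq-lipschitz} and Proposition~\ref{prop-L2}, we have
\[
\|u(0)\|_{H^s}\le\|f_0-\rho M_{\kappa\Omega}\|_{H^s}+C_s\,\varepsilon .
\]
Since $\varepsilon\le\|f_0-\rho M_{\kappa\Omega}\|_{H^s}$, the theorem follows
from Proposition~\ref{prop-Hs}.
\end{proof}

\begin{remark}
\label{rem-rate}
The proof also shows that the rate $\lambda$ is not optimal when $k'(j)>0$.
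Fix a direction $\Omega$ and let $z=\omega\cdot\Omega-c$. For $g\in H^1$ with
$\av{g}=0$ and $\av{g\,\omega}\in\R\Omega$, set $r=\av{gz}$ and define $h$, $E$,
$D$ by~\eqref{eq-def-E}. Let $\lambda_*$ be the infimum of $\tau(j)D$ over such
functions with $E=1$. We have used the value of $\lambda$ only through
$\tau(j)D\ge\lambda E$, so Theorem~\ref{thm} holds with
$\lambda_*\ge\lambda$ in place of $\lambda$.

A minimizing sequence is bounded in $H^1$, so the infimum is attained, by
Rellich's theorem. Suppose that $\lambda_*=\lambda$. A minimizer then gives
equality in~\eqref{eq-CS}, and $h$ gives equality in~\eqref{eq-poincare}. As
$\beta>0$, the first equality forces $r^2=c'\av{g^2}$, so that $g$ and $h$ are
nonzero multiples of $z$. The second then forces
$-M_{\kappa\Omega}^{-1}\nabla\cdot(M_{\kappa\Omega}\nabla z)=\Lambda_\kappa z$.
This is impossible, since the left-hand side equals
$(n-1)\,\omega\cdot\Omega-\kappa\,(1-(\omega\cdot\Omega)^2)$, which is not
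affine in $\omega\cdot\Omega$. Hence $\lambda_*>\lambda$.
\end{remark}

\section{Conclusion}
\label{sec-conclusion}

We have derived the stability theorem of~\cite{DFL}, with its rate and its
uniform constant, from the identity~\eqref{eq-identity} and the energy
estimate for the heat equation. Two features of the model make this possible.
The nonlinearity only involves the vector $J_f$, so the error terms are
controlled by the energy and its dissipation. Moreover, the first moment of
the perturbation is parallel to $\Omega_f$, so the motion of the reference
equilibrium only contributes at third order. The restriction
$s>\frac{n-1}2$, which came from the expansion of the entropy, is not needed.

\appendix
\section{Appendix: construction of the solution}
\label{sec-appendix}

We justify the local theory stated in Section~\ref{subsec-model}, by the usual
fixed point argument for semilinear parabolic equations (see for
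instance~\cite[Chapter~3]{Henry}).

We use the time variable $\sigma=\int_0^t\tau(|J_f|)\,\dd t'$, from which $t$ is
recovered by $t=\int_0^\sigma\tau(|J_f|)^{-1}\dd\sigma'$.
Equation~\eqref{eq-main} becomes $\partial_\sigma f=\Delta f+N(f)$, with
$N(f)=-\nabla\cdot(\Pw K(J_f)f)$. Testing against spherical harmonics shows
that this is equivalent to
\begin{equation}
\label{eq-duhamel}
f(\sigma)=e^{\sigma\Delta}f_0
+\int_0^\sigma e^{(\sigma-\sigma')\Delta}N(f(\sigma'))\,\dd\sigma' .
\end{equation}
For $s\ge0$, the map $N:H^s\to H^{s-1}$ is Lipschitz on bounded sets,
by~\eqref{eq-first-order}. For $p\in\R$, $a\ge0$ and $0<\sigma\le1$, the
expansion in spherical harmonics gives
\begin{equation}
\label{eq-smoothing}
\|e^{\sigma\Delta}v\|_{H^{p+a}}\le C_a\,\sigma^{-a/2}\|v\|_{H^p}.
\end{equation}
Taking $a=1$, the contraction principle provides a unique solution
of~\eqref{eq-duhamel} in $C([0,\sigma_0],H^s)$, where $\sigma_0>0$ depends on
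$f_0$ only through a bound on $\|f_0\|_{H^s}$.

While $|J_f|$ stays below a given bound, $\|N(f)\|_{H^{s-1}}$ is at most a fixed
multiple of $\|f\|_{H^s}$. By~\eqref{eq-duhamel} and~\eqref{eq-smoothing}, the
norm $\|f\|_{H^s}$ then at most doubles on intervals of a fixed length. The
solution therefore continues in $H^s$ as long as $J_f$ is bounded, and its
lifespan does not depend on $s$. If $J_f$ is bounded on the maximal interval,
the solution is global in $\sigma$, and also in $t$ since $\tau(|J_f|)$ is
bounded.

Finally, \eqref{eq-duhamel} and~\eqref{eq-smoothing} with $a=\frac32$ show that
$f(\sigma)\in H^{s+1/2}$ for $\sigma>0$. Restarting from positive times and
iterating, we find that $f$ is continuous on $(0,T)$ with values in every
Sobolev space. By~\eqref{eq-main}, so is $\partial_tf$. The mass is constant
because $Q(f)$ is a divergence.

\begin{thebibliography}{99}

\bibitem{BGP}
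L.~Bertini, G.~Giacomin and K.~Pakdaman.
Dynamical aspects of mean field plane rotators and the Kuramoto model.
\emph{J. Stat. Phys.}, 138:270--290, 2010.

\bibitem{CD}
J.~F. Campos and J.~Dolbeault.
Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the
plane. \emph{Comm. Partial Differential Equations}, 39:806--841, 2014.

\bibitem{DFL}
P.~Degond, A.~Frouvelle and J.-G. Liu.
Phase transitions, hysteresis, and hyperbolicity for self-organized alignment
dynamics. \emph{Arch. Ration. Mech. Anal.}, 216:63--115, 2015.
Numbering as in arXiv:1304.2929.

\bibitem{DM}
P.~Degond and S.~Motsch.
Continuum limit of self-driven particles with orientation interaction.
\emph{Math. Models Methods Appl. Sci.}, 18:1193--1215, 2008.

\bibitem{F}
A.~Frouvelle.
Body-attitude alignment: first order phase transition, link with rodlike
polymers through quaternions, and stability. arXiv:2011.14891, 2020.

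\bibitem{FL}
A.~Frouvelle and J.-G. Liu.
Dynamics in a kinetic model of oriented particles with phase transition.
\emph{SIAM J. Math. Anal.}, 44:791--826, 2012.

\bibitem{GPP}
G.~Giacomin, K.~Pakdaman and X.~Pellegrin.
Global attractor and asymptotic dynamics in the Kuramoto model for coupled
noisy phase oscillators. \emph{Nonlinearity}, 25:1247--1273, 2012.

\bibitem{Henry}
D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}.
Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{Li}
X.~Li.
Phase transition and asymptotic behaviour of flocking Cucker--Smale model.
arXiv:1906.07517, 2019.

\bibitem{PSZ}
J.~Pr\"uss, G.~Simonett and R.~Zacher.
On convergence of solutions to equilibria for quasilinear parabolic problems.
\emph{J. Differential Equations}, 246:3902--3931, 2009.

\bibitem{Surin}
A.~Surin.
Rates of convergence in long time asymptotics of an alignment model with
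symmetry breaking. arXiv:2509.06765, 2025.

\bibitem{Taylor}
M.~E. Taylor.
\emph{Partial Differential Equations I. Basic Theory}.
Second edition. Springer, 2011.

\bibitem{Vicsek}
T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen and O.~Shochet.
Novel type of phase transition in a system of self-driven particles.
\emph{Phys. Rev. Lett.}, 75:1226--1229, 1995.

\end{thebibliography}
\end{document}
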